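\documentclass[pre,preprint,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newcommand{\avg}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\proofend}{\hfill$\square$}

\begin{document}

\title{Nonlinear Stability of the Incoherent State in Ensembles of Globally Coupled Chaotic and Periodic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ott, So, Barreto and Antonsen formally derived a dispersion relation for the onset of synchronization in a heterogeneous ensemble of globally coupled flows. We prove that, apart from marginal cases, this relation decides the stability of the incoherent state in the full nonlinear system. The ensemble may be any compact family of hyperbolic attractors, periodic or chaotic, with a smooth distribution of time scales. The coupling may have any strength, and the individual flows need not be mixing. An example shows that a single bifurcation inside the ensemble can reduce the critical coupling to zero.
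\end{abstract}

\maketitle

\section{Introduction}

A large population of oscillators that interact through their mean field can pass from incoherent to coherent motion as the coupling is varied. This transition was first analyzed for phase oscillators \cite{kur}, and later for chaotic units \cite{prk,sak,top}. Ott, So, Barreto and Antonsen \cite{osba} gave a linear theory covering both cases. They expressed a dispersion function $D(s)$ in terms of the averaged impulse response of the uncoupled ensemble. The theory has since been extended to maps and networks \cite{baek,roh}. It is formal in two respects. The averaged response is conjectured to decay, or at least to stay bounded, although chaotic orbits separate exponentially. In addition, the nonlinear terms are discarded.

Rigorous results are available in two separate settings. For the Kuramoto model, nonlinear stability of incoherence is proved in Refs.~\cite{chiba,fgg,die}; see also the related plasma results \cite{mv,fr}. Those proofs use Fourier series in the phase. For chaotic maps there are theorems at weak coupling \cite{kel,bls}, and Bahsoun and Liverani \cite{bl} obtained a spectral stability criterion at finite coupling, assuming a spectral gap. The closest continuous-time result is that of Chaubet, Han-Kwan and Rivi\`ere \cite{chr}. They treat small data, or equivalently weak coupling, for Vlasov equations over Anosov geodesic flows, and they rely on exponential mixing.

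In this paper we prove that $D(s)$ decides nonlinear stability for ensembles of hyperbolic attractors with a spread of time scales. The main difference from the works above is that we assume neither weak coupling, nor a phase variable, nor mixing. The last point matters for phase-coherent chaos. A chaotic flow with constant return time to a section does not mix, and nearby flows have no common mixing rate. Such oscillators remember a disturbance indefinitely, so two disturbances can combine into a delayed echo in the mean field, as in a plasma. The new step in our analysis is a bound on these echoes that uses only the spectral theorem for the natural measure and information near zero frequency.

Section \ref{form} formulates the problem and states the result. Section \ref{single} gives estimates for one oscillator, and Sec.~\ref{stab} applies them to the coupled ensemble. Section \ref{disc} discusses critical couplings and the effect of a bifurcation inside the ensemble. Section \ref{concl} concludes.

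\section{\label{form}Formulation}

We consider an infinite ensemble of systems in $\mathbb R^d$,
\begin{equation}
dx/dt=\omega\,G(x,\Omega)+Ky(t),\qquad y(t)=\avg{x}_*-\avg{x}_t .
\label{model}
\end{equation}
This is the model of Ref.~\cite{osba}, with one parameter, the time scale $\omega$, displayed explicitly. The coupling $K$ is any real $d\times d$ matrix. We make two assumptions.

(A) The parameter $\Omega$ has an arbitrary probability distribution on a compact metric space, and $G(\cdot,\Omega)$ depends continuously on $\Omega$ in the $C^\infty$ topology. The flow $\Phi^t$ of $G(\cdot,\Omega)$ has a transitive, uniformly hyperbolic attractor $\Lambda_\Omega$ that is not an equilibrium. For nearby parameters we take the continuation of this attractor.

(B) Given $\Omega$, the time scale has a $C^\infty$ density $\rho(\omega|\Omega)$ supported in a fixed interval $[\omega_-,\omega_+]\subset(0,\infty)$. Each $\omega$-derivative of $\rho$ is bounded uniformly in $\Omega$.

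Each attractor is thus a limit cycle or a hyperbolic strange attractor. The parameter space may be disconnected, so both kinds can be present. The spread of $\omega$ can be arbitrarily narrow.

Let $\mu=\mu_\Omega$ be the natural (SRB) measure, which does not depend on $\omega$. Let $F(t)$ be the distribution at time $t$ of the oscillators with parameters $(\omega,\Omega)$. We write $\mu(\phi)$ for $\int\phi\,d\mu$, and an overbar for the average over parameters. Then $\avg{\phi}_t=\overline{F(t)(\phi)}$ and $\avg{\phi}_*=\overline{\mu(\phi)}$. The incoherent state is $F=\mu$. The response and dispersion functions of Ref.~\cite{osba} are
\begin{equation}
\M(t)=\overline{\mu(D_x\Phi^{\omega t})},\qquad
\tilde M(s)=\int_0^\infty e^{-st}\M(t)\,dt,\qquad
D(s)=\det\{1+\tilde M(s)K\}.
\end{equation}

We disturb the incoherent state by reweighting and displacing its points:
\begin{equation}
F(0)(\psi)=\int \psi(x+\Delta)\,(1+h)\,d\mu(x),\qquad \mu(h)=0 .
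\label{data}
\end{equation}
Here $h$ and $\Delta$ are functions of $(x,\omega,\Omega)$. The disturbance has {\em size $\epsilon$ in $C^{r_0}$} if their derivatives in $(x,\omega)$ of orders $0,\dots,r_0$ are bounded by $\epsilon$. Mixtures of such states, which include states with densities, satisfy the same estimates.

\medskip
\noindent{\bf Theorem.} {\em Assume (A) and (B).}

{\em (a) The response $\M(t)$ is bounded and decays faster than every power of $t$. Hence $D$ is analytic for ${\rm Re}\,s>0$ and smooth up to the imaginary axis.}

{\em (b) Suppose $D(s)\ne0$ for ${\rm Re}\,s\ge0$. For every $N$ there are $r_0$ and $\epsilon_0>0$ with the following property. After any disturbance of size $\epsilon\le\epsilon_0$ in $C^{r_0}$, the solution of Eq.~(\ref{model}) exists for all $t\geq0$, and for every smooth $\phi$,}
\begin{equation}
|\avg{\phi}_t-\avg{\phi}_*|\le C_\phi\,\epsilon\,(1+t)^{-N}.
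\label{main}
\end{equation}

{\em (c) Suppose $D$ has a zero with ${\rm Re}\,s>0$, and let $\gamma$ be the largest real part of a zero. There are $c>0$, a vector $\Delta_0$ and $\epsilon_j\to0$ such that the uniform displacement $\Delta=\epsilon_j\Delta_0$, $h=0$, gives $|y(t_j)|\ge c$ at some time $t_j\le\gamma^{-1}\ln(1/\epsilon_j)$.}

\section{\label{single}A Single Oscillator}

By compactness, we can divide the parameter space into finitely many pieces, each with a common small trapping region and common invariant cones. We therefore suppress $\Omega$. The positive constants $C,c,\lambda$ are uniform in the parameters and may change from line to line.

Write $X=G\cdot\nabla$ and $P_t\psi=\psi\circ\Phi^t$. We also consider the forced equation $\dot x=\omega G+Y(t)$, where $|Y|\le\delta$ and $\delta$ is small. Let $P^Y_{s,t}\psi$ be the composition of $\psi$ with its evolution from time $s$ to time $t$.

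\subsection{Standard pairs}

Fix a large integer $r$. A {\em leaf} $W$ is a small smooth disc in the trapping region, of the same dimension as the strong unstable bundle $E^u$. It is tangent to a narrow cone about $E^u$ and has uniformly bounded geometry to order $3r$. For a limit cycle, a leaf is a point. A {\em pair} is a functional $\ell(\psi)=\int_W\varphi\psi$, with $\varphi$ supported away from the edge of $W$. We set $|\ell|_k=\|\varphi\|_{C^k}$.

We use three standard facts of hyperbolic theory \cite{hps,br,ps,gl}. As usual, the class of leaves is first chosen invariant for durations beyond some $S_0$, and is then enlarged by its images over shorter durations.

(F1) {\em Graph transform and bounded distortion.} For a forced evolution $\Phi$ of any duration $t$,
\[
\ell(\psi\circ\Phi)=\sum_i\int_{W_i}J_i\,(\varphi\circ\Phi^{-1})\,\psi,\qquad \sum_i\|J_i\|_{C^r}\le C .
\]
The $W_i$ are leaves, and the derivatives of $\Phi^{-1}|W_i$ of orders $1,\dots,r$ are $O(e^{-\lambda t})$. For $t\ge S_0$, the $(W_i,J_i)$ are pairs in a smaller trapping region, and they remain pairs under small smooth displacements.

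(F2) {\em The natural measure.} The measure $\mu$ is an integral of pairs on unstable manifolds, of bounded total $C^r$ norm. These also remain pairs under small smooth displacements. Moreover,
\[
T^{-1}\int_0^T\ell(P_t\psi)\,dt\to\ell(1)\mu(\psi)
\]
uniformly for $|\ell|_r\le1$, $\|\psi\|_{C^1}\le1$ and all $\Omega$. The uniformity follows by compactness, since $\mu$ is the only invariant probability with absolutely continuous unstable conditionals.

(F3) {\em Absolute continuity.} Let $W$ be a leaf and $s_0$ a small constant. To each point $x$ of $\bigcup_{0\le s\le s_0}\Phi^sW$ one can assign a random point $x'\in\Lambda$ on its local strong stable manifold, in such a way that volume is sent to a measure at most $C\mu$. To do so, cut the set into small pieces. Slide each piece along strong stable manifolds onto a center-unstable plaque, chosen according to $\mu$ in a nearby box. The holonomy Jacobians and conditional densities are bounded above and below, and the boxes have measure bounded below.

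Following Gou\"ezel and Liverani \cite{gl,bul}, define
\[
|\psi|_{j,k}=\sup\{|\ell(\partial^\alpha\psi)|:\ |\alpha|=j,\ |\ell|_k\le1\},\qquad
\|\psi\|_{p,q}=\sum_{j\le p}|\psi|_{j,q+j},
\]
for $q\ge1$ and $p+q\le r$. Put $\|\psi\|_p=\|\psi\|_{p,r-p}$. Let $\B_p$ be the completion of the smooth functions in this seminorm, modulo null elements. Then $\|\psi\|_{p-1}\le\|\psi\|_p$, and $\|V\psi\|_{p-1,q+1}\le C\|\psi\|_{p,q}$ for any smooth vector field $V$. By (F2), $|\mu(\psi)|\le C\|\psi\|_0$.

\subsection{Bounds on the evolution}

\begin{lemma}\label{bound}
If $\delta$ is small, $|Y|\le\delta$ and $\int|Y|\,dt\le\delta$, then for $p<r$,
\begin{align}
\|P^Y_{s,t}\psi\|_p&\le C\|\psi\|_p,\label{bd}\\
\|P_t\psi\|_p&\le Ce^{-\lambda t}\|\psi\|_p+C\sum_{k\le p}\|X^k\psi\|_0 .\label{ly}
\end{align}
\end{lemma}

{\em Proof.} We prove both bounds for all the seminorms $\|\cdot\|_{p,q}$, by induction on $p$. For $p=0$, Eq.~(\ref{bd}) is (F1). For Eq.~(\ref{ly}), replace $\varphi\circ\Phi^{-t}$ on each $W_i$ by one of its values. The error is $O(e^{-\lambda t})$ in $C^q$.

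For $p\ge1$, let $P\psi=\psi\circ\Phi$, where $\Phi$ is a forced evolution of long fixed duration $S$. We first show that, with a suitable equivalent norm on the densities,
\begin{equation}
|P\psi|_{p,p+q}\le\tfrac12|\psi|_{p,p+q}+C\big(\|\psi\|_{p-1,q}+\|P\psi\|_{p-1,q}+\|XP\psi\|_{p-1,q+1}\big).
\label{step}
\end{equation}
Let $\tilde E$ be a smooth bundle close to the strong stable bundle $E^s$. Near a leaf $W$, write each coordinate derivative as $w^u+aX+w^s$. Here $w^u$ is tangent to $W$ along $W$, and $w^s\in D\Phi^{-1}\tilde E$. The three parts are bounded independently of $S$, their derivatives are bounded by a constant $C_S$, and $|D\Phi\,w^s|\le Ce^{-\lambda S}$.

Expand $\ell(\partial^\alpha P\psi)$, with $|\alpha|=p$, in these fields. Reordering the factors costs $C_S\|P\psi\|_{p-1,q}$. In a term containing $w^u$, put that factor on the left and integrate by parts on $W$, with the same bound. In a term containing $X$, put $X$ on the right, which gives $C_S\|XP\psi\|_{p-1,q+1}$. The remaining term is
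\[
\sum_{|\beta|=p}\int_W\varphi A_\beta\,(\partial^\beta\psi)\circ\Phi+O(C_S\|\psi\|_{p-1,q}),
\]
where $|A_\beta|\le Ce^{-\lambda S}$ and $\|A_\beta\|_{C^r}\le C_S$. Measure densities by $\sum_j\kappa^j\|D^j\varphi\|_\infty/j!$, with $\kappa\le1$. The bound given by (F1) is uniform in $\kappa$, so the sum is at most $C(e^{-\lambda S}+\kappa C_S)|\psi|_{p,p+q}$. Choosing $S$ large and then $\kappa$ small gives Eq.~(\ref{step}). Evolutions of duration at most $S$ are bounded, by the chain rule and (F1).

Now let $\psi_s=P^Y_{s,t}\psi$ and $Z=\sup_{0\le s\le t}\|\psi_s\|_{p,q}<\infty$. Duhamel's formula gives
\[
X\psi_s=P^Y_{s,t}X\psi+\int_s^tP^Y_{s,\tau}[X,Y(\tau)\cdot\nabla]\psi_\tau\,d\tau .
\]
By induction, $\|X\psi_s\|_{p-1,q+1}\le C\|\psi\|_{p,q}+C\delta Z$. Iterating Eq.~(\ref{step}) gives $Z\le C\|\psi\|_{p,q}+C\delta Z$, and Eq.~(\ref{bd}) follows for small $\delta$. When $Y=0$, $X$ commutes with $P$. We then insert Eq.~(\ref{ly}) at level $p-1$, for both $\psi$ and $X\psi$, into Eq.~(\ref{step}) and iterate. This gives Eq.~(\ref{ly}) at level $p$, with a smaller $\lambda$. \proofend

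\subsection{Low frequencies}

Thus $P_t$ is a bounded, strongly continuous semigroup on $\B_p$. It need not decay, but its generator behaves well near zero frequency. As in Ref.~\cite{liv}, we study
\[
R=(1-X)^{-1},\qquad R^j=\int_0^\infty \frac{t^{j-1}e^{-t}}{(j-1)!}\,P_t\,dt .
\]

\begin{lemma}\label{low}
Let $1\le p<r$. On $\{\psi\in\B_p:\mu(\psi)=0\}$ we have $\|R^j\|\le Ce^{-cj}$, and $X$ has a bounded inverse. Let $\phi$ be smooth with $\mu(\phi)=0$, and put $\phi_m=X^{-m}\phi$ for $m\ge2$. There is a bounded, rapidly decreasing function $\vartheta$ such that, for $u\ge1$ and every $N$,
\begin{equation}
\Big\|P_u\phi_m-\int_{-u}^\infty\vartheta(s)P_{u+s}\phi\,ds\Big\|_p\le C_Nu^{-N}.
\label{filter}
\end{equation}
\end{lemma}

{\em Proof.} Since $X^kR^p=(R-1)^kR^{p-k}$ is bounded on $\B_0$, Eq.~(\ref{ly}) gives
\begin{equation}
\|R^{j+p}\psi\|_p\le C(1+\lambda)^{-j}\|\psi\|_p+C\|\psi\|_0 .
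\label{lyR}
\end{equation}
Let $\mu(\psi)=0$, and let $\psi'$ be the mollification of $\psi$ at a small scale $\delta'$. Translating leaves, we find
\[
\|P_t(\psi-\psi')\|_0\le C\delta'\|\psi\|_1\quad(t\ge S_0),\qquad |\mu(\psi')|\le C\delta'\|\psi\|_1 .
\]
Foliating a small ball by flat leaves shows that $\|\psi'\|_{C^1}\le C_{\delta'}\|\psi\|_0$ on the smaller trapping region. The weights defining $R^j$ move to infinity, and their total variation tends to zero. Hence (F1) and (F2) give
\[
\|R^j\psi\|_0\le\big(C\delta'+o(1)\,C_{\delta'}\big)\|\psi\|_1\qquad(j\to\infty).
\]
Together with Eq.~(\ref{lyR}), this shows that a fixed power of $R$ has norm at most $1/2$ on the mean-zero subspace. The exponential bound follows, and $X^{-1}=-\sum_{j\ge1}R^j$.

Next let $A(u)=P_u\phi_m$ for $u>0$, and $A(u)=0$ otherwise. Its Laplace transform $(s-X)^{-1}\phi_m$ is analytic in a fixed disc about $s=0$. Choose a smooth frequency cutoff $\chi(\nu)$, equal to one near zero, with $i\nu$ in this disc on its support. Then $\chi(-i\partial_u)A$ decreases rapidly.

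The rest of $A$ is the convolution of $\partial_u^mA$ with the kernel whose Fourier transform is $(1-\chi(\nu))(i\nu)^{-m}$. This kernel is bounded, is smooth away from zero, and decreases rapidly at infinity together with its derivatives. The derivative $\partial_u^mA$ equals $P_u\phi$ for $u>0$, plus derivatives of a delta function at $u=0$. The latter contribute $O(u^{-N})$, which proves Eq.~(\ref{filter}). \proofend

The next estimate is a form of Kato smoothing \cite{kato}.

\begin{lemma}\label{kato}
Let $b$ be a H\"older function on $\Lambda$ with $\mu(b)=0$. For $z\in L^1\cap L^2(\mathbb R)$,
\begin{equation}
\int_{\omega_-}^{\omega_+}\Big\|\int z(t)\,b\circ\Phi^{\omega t}\,dt\Big\|^2_{L^2(\mu)}d\omega\le C\|z\|_{L^2}^2 .
\end{equation}
The constant depends on $b$ only through its H\"older exponent and norm.
\end{lemma}

{\em Proof.} We may take $b$ real. Approximate it by smooth mean-zero functions at a scale exponentially small in $j$. Since $R$ is a contraction on $L^2(\mu)$, Lemma \ref{low} gives $|\mu(bR^jb)|\le Ce^{-cj}$.

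Let $\sigma$ be the spectral measure of $b$ for the unitary group induced by $\Phi^t$ on $L^2(\mu)$. For $0<\eta\le1$,
\[
\int\frac{\eta\,d\sigma(\nu)}{\eta^2+\nu^2}=\mu\big(b\,(\eta-X)^{-1}b\big)=\sum_{j\ge1}(1-\eta)^{j-1}\mu(bR^jb)\le C .
\]
Thus $\sigma([-\eta,\eta])\le C\eta$ for all $\eta>0$. With $\hat z(\xi)=\int z(t)e^{i\xi t}dt$, the quantity to be estimated is
\[
\iint|\hat z(\omega\nu)|^2\,d\omega\,d\sigma(\nu)
=\int|\hat z(\xi)|^2\Big[\int_{\xi/\nu\in[\omega_-,\omega_+]}\frac{d\sigma(\nu)}{|\nu|}\Big]d\xi .
\]
The bracket is bounded, and Plancherel's theorem finishes the proof. \proofend

\subsection{Removing the derivative}

An impulse in the direction $V$ produces the term $VP_u\phi$, which can grow exponentially with $u$. We now replace $V$ by multiplication by bounded functions. The multipliers come from Ruelle's unstable divergence \cite{rue}.

\begin{lemma}\label{factor}
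Let $V=[X,V']$ with $V'$ smooth, let $\phi$ be smooth with $\mu(\phi)=0$, and let $p+1<r$. There are finitely many mean-zero functions $b_i,\phi^{(i)}$ on $\Lambda$, with uniformly bounded H\"older norms, with the following property. For every compactly supported complex measure $\zeta$ on $\{u,v\ge L\}$, of total variation $|\zeta|$,
\[
\Big\|\int P_vVP_u\phi\,d\zeta\Big\|_p\le C\sum_i\Big\|\int (b_i\circ\Phi^v)(\phi^{(i)}\circ\Phi^{u+v})\,d\zeta\Big\|_{L^1(\mu)}+Ce^{-cL}|\zeta| .
\]
\end{lemma}

{\em Proof.} We first show that there are mean-zero H\"older functions $a,b$ on $\Lambda$ such that, for $|\ell|_r\le1$,
\begin{equation}
\ell(P_vVP_u\phi)=\int_W\varphi(x)\big[a(\Phi^vx')\,(X\phi)(\Phi^{u+v}x')+b(\Phi^vx')\,\phi(\Phi^{u+v}x')\big]dx+O(e^{-c\min(u,v)}).
\label{mult}
\end{equation}
Here $x'$ is any point of $\Lambda$ on the local strong stable manifold of $x$.

Fix a large $S$. Let $W_i=\Phi^{v+iS}W$, carrying the image ${\rm vol}_i$ of the volume on $W$. Starting from $V_0=V$, define vector fields along $W_i$ by
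\[
V_i=V_i^u+a_iG+V_i^s\in TW_i\oplus\mathbb RG\oplus\tilde E,\qquad V_{i+1}=(\Phi^S)_*V_i^s .
\]
The bundles $TW_i\oplus\mathbb RG$ are carried to each other by the flow. The action on their quotients is the action on $E^s$, and $\Phi^{-S}$ contracts the leaves. Hence, in the supremum norm and with gradients taken along the leaves,
\[
|V^s_{i+1}|\le\tfrac14|V_i^s|,\qquad |\nabla V^s_{i+1}|\le\tfrac14|\nabla V_i^s|+C_S|V_i^s| .
\]
It follows that $\|V_i\|_{C^1(W_i)}\le C2^{-i}$.

Apply this decomposition to $VP_u\phi$ for $\lfloor u/S\rfloor$ steps. The remainder is $O(e^{-cu})$. Integrate each $V_i^u$ by parts on $W_i$. By (F1), derivatives falling on the transported density $\varphi$ contribute $O(e^{-\lambda v})$ in total. What remains are multipliers of $(X\phi)(\Phi^{u+v}x)$ and $\phi(\Phi^{u+v}x)$. Up to $O(e^{-cu})$, they are
\[
a=\sum_{i\ge0}a_i\circ\Phi^{iS},\qquad b=-\sum_{i\ge0}({\rm div}_{{\rm vol}_i}V_i^u)\circ\Phi^{iS},
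\]
evaluated at $\Phi^vx$.

These sums depend only on four data at $\Phi^vx$: the position, the tangent plane of $W_0$, its second fundamental form, and the logarithmic gradient of the density of ${\rm vol}_0$. The $i$th terms are $O(2^{-i})$ and have Lipschitz constants at most $C^{i+1}$ in these data. The sums are therefore H\"older functions of the data. The graph transform contracts the last three data \cite{hps}. So the data lie within $O(e^{-cv})$ of those of the unstable manifold at $\Phi^vx'$ with its SRB conditional density, and the latter are H\"older on $\Lambda$. This proves Eq.~(\ref{mult}).

To find the means, let $\theta_0$ be the invariant one-form on $\Lambda$ with $\theta_0(G)=1$ and kernel $E^u\oplus E^s$. Since $\theta_0(V_i)=a_i+\theta_0(V_{i+1})\circ\Phi^S$, we have $a=\theta_0(V)=X\theta_0(V')$. Thus $\mu(a)=0$. The derivation of Eq.~(\ref{mult}) did not use $\mu(\phi)=0$. Taking $\phi=1$ and $x'=x$, and integrating over the pairs composing $\mu$, gives $\mu(b)=0$.

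Now put $\Psi=\int P_{v-L/2}VP_u\phi\,d\zeta$, so that $\|\Psi\|_p\le C|\zeta|$. By Eq.~(\ref{ly}) with $t=L/2$, it suffices to bound $\ell(X^k\Psi)$ for $k\le p$. We have
\[
|\ell(X^k\Psi)|\le C\int_0^{s_0}\big(|\ell(P_sX^k\Psi)|+|\ell(P_sX^{k+1}\Psi)|\big)\,ds .
\]
The identity $XP_vVP_u\phi=P_v[X,V]P_u\phi+P_vVP_uX\phi$ shows that each $X^k\Psi$ is a finite sum of expressions of the same type as $\Psi$. Apply Eq.~(\ref{mult}) to each of them, and then (F3). Finally, the invariance of $\mu$ removes the shift by $L/2$. \proofend

\section{\label{stab}Stability Analysis}

Given $N$, fix integers
\[
n\ge\max(3,3N/2),\qquad m=8n+24,\qquad p=2m+1,\qquad r=4m+4,
\]
and take $r_0$ large compared with $r$. Equation (\ref{model}) has a unique local solution by the usual contraction argument. We put $Y=Ky$ and work on a time interval where the hypotheses of Lemma \ref{bound} hold. The oscillators then stay in the trapping region.

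\subsection{The linear response and the remainder}

Let $f(t)=F(t)-\mu$, so that $f(t)(1)=0$. We may therefore subtract $\mu(\phi)$ from any observable $\phi$. The invariance of $\mu$ gives
\[
f(t)(\psi)=f(0)(P^Y_{0,t}\psi)+\int_0^t\mu\big(Y(\tau)\cdot\nabla P^Y_{\tau,t}\psi\big)\,d\tau .
\]
By Eq.~(\ref{data}) and (F2), $|\partial_\omega^jf(0)(\psi)|\le C\epsilon\|\psi\|_{j+1}$. The field $Y$ is common to all oscillators, so $\partial_\omega P^Y_{s,t}=\int_s^tP^Y_{s,\tau}XP^Y_{\tau,t}\,d\tau$. Lemma \ref{bound} then yields
\begin{equation}
|\partial_\omega^jf(t)(\psi)|\le C\Big(\epsilon+\int_0^t|y|\Big)(1+t)^j\,\|\psi\|_{j+1},\qquad j\le2m .
\label{fbd}
\end{equation}
We also have Duhamel's formula for the unforced flow, starting from any $t_1\le t$:
\begin{equation}
f(t)(\phi)=f(t_1)(P_{\omega(t-t_1)}\phi)+\int_{t_1}^t(\mu+f(\tau))\big(Y(\tau)\cdot\nabla P_{\omega(t-\tau)}\phi\big)\,d\tau .
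\label{duh}
\end{equation}

Define $\M_\phi(t)=\overline{\mu(\nabla P_{\omega t}\phi)}$, which is $\M$ when $\phi=x$. Lemma \ref{bound} shows that $\M_\phi$ and its first derivative are bounded. By Lemma \ref{low},
\begin{equation}
P_{\omega t}\phi=t^{-m}\partial_\omega^mP_{\omega t}\phi_m .
\label{ibp}
\end{equation}
Integrating by parts against $\rho$ gives $\M_\phi(t)=O(t^{-m})$. Since $m$ can be taken arbitrarily large, part (a) is proved.

Define the remainder $e$ by $\overline{f(t)(\phi)}=(\M_\phi*Y)(t)+e(t)$, where $*$ is convolution on $[0,t]$. For $\phi=x$ this reads
\begin{equation}
y+\M K*y=-e .
\label{volterra}
\end{equation}
Dropping the nonlinear part of $e$ gives the linear theory of Ref.~\cite{osba}. The difficulty is that $f$ does not decay. A direct estimate of its contribution to Eq.~(\ref{duh}) loses a factor of $t$.

\subsection{Echoes}

The following lemma removes that loss. In it, $Y$ denotes any bounded scalar function.

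\begin{lemma}\label{echo}
Let $T\ge16$. Let $g_\omega$ be functionals with $g_\omega(1)=0$ and $|\partial_\omega^jg_\omega(\psi)|\le AT^{3j/4}\|\psi\|_p$ for $j\le2m$. For a coordinate derivative $\partial$, put
\[
Q(t,\tau)=\int\rho(\omega)\,g_\omega\big(P_{\omega\tau}\,\partial\,P_{\omega(t-\tau)}\phi\big)\,d\omega .
\]
Then
\begin{equation}
\Big\|\int_0^tQ(t,\tau)Y(\tau)\,d\tau\Big\|_{L^2[T/2,2T]}\le CA\Big(\|(\tau/T)^{n+1}Y\|_{L^2[0,2T]}+T^{-n-1}\|Y\|_{L^1[0,2T]}\Big).
\label{echobd}
\end{equation}
\end{lemma}

{\em Proof.} Call a kernel negligible if it is $O(AT^{-m/8})$. Its contribution is covered by the last term in Eq.~(\ref{echobd}).

We first integrate by parts in $\omega$. Put $\tilde g_\omega(\psi)=g_\omega(X^{-m}(\psi-\mu(\psi)))$. By Lemma \ref{low}, it obeys the same bounds as $g_\omega$, up to a constant. For a vector field $V$, set $H_V(u,v)=\tilde g_\omega(P_vVP_u\phi_m)$. Then
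\[
g_\omega(P_vVP_u\phi)=\partial_u^m\partial_v^mH_V,\qquad(\partial_v-\partial_u)H_V=H_{[X,V]} .
\]
Let $\theta=\tau/t$. Let $d/d\omega$ denote the derivative along $(u,v)=(\omega(t-\tau),\omega\tau)$, with $\tilde g_\omega$ held fixed. We have the identities
\[
\partial_u=\frac1t\frac{d}{d\omega}-\theta(\partial_v-\partial_u),\qquad
\partial_v=\frac1t\frac{d}{d\omega}+(1-\theta)(\partial_v-\partial_u).
\]
Expand $\partial_u^m\partial_v^m$ and move each $d/d\omega$ onto $\rho\tilde g_\omega$. This writes $Q$ as a linear combination of the terms
\begin{equation}
t^{-j}\theta^\alpha(1-\theta)^\beta\int\partial_\omega^j(\rho\tilde g_\omega)\big(P_{\omega\tau}VP_{\omega(t-\tau)}\phi_m\big)\,d\omega .
\label{terms}
\end{equation}
Here $0\le\alpha,\beta\le m$, $j=2m-\alpha-\beta$, and $V$ is the $(\alpha+\beta)$-fold commutator of $X$ with $\partial$.

By Lemma \ref{bound}, such a term is $O(AT^{-j/4}\theta^\alpha(1-\theta)^\beta)$. It is negligible if $j\ge m/2$. Otherwise $\alpha,\beta>m/2$, and it is negligible outside the region where both $\tau$ and $t-\tau$ exceed $T^{3/4}$.

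Restrict to that region, and test against a function $z(t)$ of unit norm in $L^2[T/2,2T]$. The bounded factor $t^{-j}T^{3j/4}$ can be absorbed into $z$. Replace $P_{\omega(t-\tau)}\phi_m$ by the integral in Eq.~(\ref{filter}), truncated to $|s|\le L=\frac12\omega_-T^{3/4}$. For each $s$ and $\omega$, apply Lemma \ref{factor} to the resulting integral over $t$ and $\tau$. All the errors are negligible. Up to an integration against $|\vartheta(s)|\,ds$, we are left with $CA$ times a finite sum of quantities
\begin{equation}
\int_{\omega_-}^{\omega_+}\Big\|\iint z(t)Y(\tau)\,\theta^\alpha(1-\theta)_+^\beta\,(b_i\circ\Phi^{\omega\tau})(\phi^{(i)}\circ\Phi^{\omega t+s})\,d\tau\,dt\Big\|_{L^1(\mu)}d\omega .
\label{bilinear}
\end{equation}
Since $b_i$ and $\phi^{(i)}$ are bounded, we may restore the discarded region at negligible cost. The integral then runs over the rectangle $0\le\tau\le2T$, $T/2\le t\le2T$, and causality is carried by the factor $(1-\theta)_+^\beta$.

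As a function of $\ln\theta$, the weight $\theta^{\alpha-n-1}(1-\theta)_+^\beta$ is square integrable, and so is its derivative. It therefore equals $\int w(\xi)\theta^{i\xi}d\xi$ for some $w\in L^1$. For each $\xi$, the double integral in Eq.~(\ref{bilinear}) now separates into
\[
\Big[\int z(t)(T/t)^{n+1}t^{-i\xi}\,\phi^{(i)}\circ\Phi^{\omega t+s}\,dt\Big]
\Big[\int Y(\tau)(\tau/T)^{n+1}\tau^{i\xi}\,b_i\circ\Phi^{\omega\tau}\,d\tau\Big].
\]
Apply the Cauchy--Schwarz inequality with respect to $d\mu\,d\omega$, and then Lemma \ref{kato} to each factor. The shift $s$ drops out because $\mu$ is invariant. The bound is $C\|(\tau/T)^{n+1}Y\|_{L^2[0,2T]}$, uniformly in $\xi$ and $s$. Integrating against $|w|$ and $|\vartheta|$ proves the lemma. \proofend

\subsection{Stability}

Introduce the norm
\[
[y]=\|y\|_{L^2[0,1]}+\sup_{T\ge1}T^n\|y\|_{L^2[T,2T]} .
\]
We apply it to functions cut off at a finite time $t_*$, and all bounds below are independent of $t_*$. Summation over dyadic intervals gives, for $T\ge1$,
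\begin{equation}
\int_T^\infty|y|\le CT^{1/2-n}[y],\qquad \|(\tau/T)^{n+1}y\|_{L^2[0,3T]}\le CT^{-n}[y].
\label{dyadic}
\end{equation}

Let $\Gamma$ solve $\Gamma+\M K*\Gamma=\M K$, so that Eq.~(\ref{volterra}) becomes $y=-e+\Gamma*e$. We use the weighted Paley--Wiener theorem \cite{gls}: if $(1+t)^n\M$ is integrable and $D$ has no zero with ${\rm Re}\,s\ge0$, then $(1+t)^n\Gamma$ is integrable. On $[T,2T]$, split the convolution into time lags smaller and larger than $T/2$. This gives
\begin{equation}
[y]\le C[e].
\label{pw}
\end{equation}

To estimate $e$, put $A=\epsilon+[y]$ and fix a large $T_*\ge16$. For $T\ge T_*$ and $t\in[T,2T]$, use Eq.~(\ref{duh}) with $t_1=T^{3/4}$. Then $e$ is the sum of four terms.

(i) The term $\overline{f(t_1)(P_{\omega(t-t_1)}\phi)}$ is $O(AT^{-m/4})$, by Eqs.~(\ref{fbd}) and (\ref{ibp}) and integration by parts.

(ii) The early part of the linear response, $-\int_0^{t_1}\M_\phi(t-\tau)Y(\tau)\,d\tau$, is $O(AT^{-m})$.

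(iii) In the integral in Eq.~(\ref{duh}), replace $f(\tau)$ by its free evolution $f(t_1)\circ P_{\omega(\tau-t_1)}$. By Eq.~(\ref{duh}) itself, the two differ by $O(\int_{t_1}^\tau|y|)$ as functionals on $\B_2$. The resulting error is at most
\[
C\Big(\int_{t_1}^t|y|\Big)^2\le C[y]^2T^{3/4-3n/2}.
\]
Its norm in $L^2[T,2T]$ is at most $C[y]^2T^{-n}$, since $n\ge3$.

(iv) The remaining term is that of Lemma \ref{echo}, with $g_\omega=f(t_1)$ and the origin of time moved to $t_1$. The hypothesis of the lemma is supplied by Eq.~(\ref{fbd}). After averaging over $\Omega$ and using Eq.~(\ref{dyadic}), its norm in $L^2[T,2T]$ is at most $CA[y]T^{-n}$.

For $t\le2T_*$, Eq.~(\ref{fbd}) gives $|y|\le C(\epsilon+\int_0^t|y|)$. Gronwall's inequality then bounds $y$ and $e$ by $C(T_*)\epsilon$. Altogether,
\begin{equation}
[e]\le C(T_*)\,\epsilon+CT_*^{-1}[y]+C(\epsilon+[y])[y],
\label{close}
\end{equation}
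where the last two constants do not depend on $T_*$.

Choose $T_*$ so large that the second term can be absorbed in Eq.~(\ref{pw}), and then choose $\epsilon$ small. The norm $[y]$ is continuous in $t_*$ and vanishes at $t_*=0$, so $[y]\le C\epsilon$ persists. By Eqs.~(\ref{fbd}) and (\ref{dyadic}), this also gives $|Y|+\int|Y|\le C\epsilon<\delta$. The hypotheses of Lemma \ref{bound} therefore never fail, and the solution is global.

For a general smooth $\phi$, let $U(t)=\overline{f(t)(\phi)}=\M_\phi*Y+e$. Equation (\ref{close}) holds for this $e$ as well, so $[U]\le C\epsilon$. Also $dU/dt=\overline{f(\omega X\phi)+F(Y\cdot\nabla\phi)}=O(\epsilon)$. Thus $|U|$ remains above $|U(t)|/2$ for a time at least $c|U(t)|/\epsilon$, which gives $|U(t)|^3\le C\epsilon^3(1+t)^{-2n}$. This proves part (b).

\subsection{Instability}

Here we use the usual comparison with the fastest growing linear solution \cite{gs}. Since $\M$ and $d\M/dt$ are bounded, $\tilde M(s)=O(1/|s|)$ on each half-plane ${\rm Re}\,s\ge\gamma'>0$. Such a half-plane therefore contains only finitely many zeros of $D$. They are exactly the poles there of
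\[
\tilde\Gamma=1-(1+\tilde MK)^{-1}=\tilde MK+O(|s|^{-2}).
\]
Shifting the inversion contour just to the left of ${\rm Re}\,s=\gamma$ gives
\[
\Gamma(t)=B(t)\,(\Pi(t)+o(1)),\qquad B(t)=(1+t)^le^{\gamma t},
\]
for some integer $l\ge0$ and some nonzero real trigonometric matrix polynomial $\Pi$. Choose a real vector $v$ and times $t_j\to\infty$ with $|\Gamma(t_j)v|\ge cB(t_j)$.

Take $h=0$ and $\Delta=\epsilon Kv$. Taylor's formula and Lemma \ref{bound} give $\overline{f(0)(P_{\omega t}x)}=\epsilon\M(t)Kv+O(\epsilon^2)$, uniformly in $t$. Equations (\ref{fbd}) and (\ref{duh}), with $t_1=0$, then give
\[
y+\M K*y=-\epsilon\M Kv+O\Big(\big(\epsilon+\textstyle\int_0^t|y|\big)^2\Big).
\]
We have $\int_0^tB\le CB(t)$ and $|\Gamma|*B^2\le CB^2$. By continuity, there is a small fixed $\eta$ such that, as long as $\epsilon B(t)\le\eta$, Lemma \ref{bound} applies and
\[
y(t)=-\epsilon\Gamma(t)v+O(\epsilon^2B(t)^2).
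\]
With $\epsilon_j=\eta/B(t_j)$ we obtain $|y(t_j)|\ge c\eta-C\eta^2$, which is positive for small $\eta$. Also $t_j\le\gamma^{-1}\ln(1/\epsilon_j)$. This proves part (c).

\section{\label{disc}Discussion}

\subsection{Critical couplings}

Suppose that $K_{11}=k$ is the only nonzero entry of $K$, so that $D=1+k\tilde M_{11}$. Consider the values of $-1/\tilde M_{11}(i\nu)$ at those frequencies $\nu$ where $\tilde M_{11}(i\nu)$ is real and nonzero. Let $k_-<0<k_+$ be the values nearest to zero on each side, taken to be infinite if there is none.

By part (a), $\tilde M$ tends to zero at infinity in the closed right half-plane. As $k$ moves away from zero, a root of $D$ can therefore enter this half-plane only through the imaginary axis. Hence the incoherent state is nonlinearly stable throughout $k_-<k<k_+$. If a root crosses the axis at $k_\pm$, the state is nonlinearly unstable just beyond that value. Under (A) and (B), this justifies the rule used in Ref.~\cite{osba} to locate the transitions.

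\subsection{A bifurcation inside the ensemble}

Assumption (A) cannot simply be omitted, even at a single parameter value. Take any limit cycle and adjoin an independent first coordinate obeying
\[
dx^{(1)}/dt=\omega\big(\Omega x^{(1)}-(x^{(1)})^3\big).
\]
Let $\Omega$ be independent of $\omega$, with a smooth density $\varpi$ such that $\varpi(0)>0$. For $\Omega>0$, populate the two cycles $x^{(1)}=\pm\sqrt\Omega$ equally. Hyperbolicity then fails only at the pitchfork, $\Omega=0$.

A displacement of $x^{(1)}$ decays at the rate $\omega|\Omega|$ for $\Omega<0$, and at the rate $2\omega\Omega$ for $\Omega>0$. Averaging gives
\[
\M_{11}(t)\sim c_0/t\quad(t\to\infty),\qquad \tilde M_{11}(s)\sim c_0\ln(1/s)\quad(s\downarrow0),
\]
with $c_0=\frac32\varpi(0)\,\overline{\omega^{-1}}$. For every $k<0$, the function $1+k\tilde M_{11}(s)$ runs from $-\infty$ to $1$ along the positive real axis. It therefore has a positive root, and $\ln s\sim-1/(c_0|k|)$ as $k\uparrow0$.

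This ensemble is linearly unstable at arbitrarily weak coupling, although the growth rate is exponentially small. It also shows that the exponential decay of $\M$ conjectured in Ref.~\cite{osba} can fail, however smooth the parameter density is.

\section{\label{concl}Conclusion}

We have shown that the dispersion function of the uncoupled ensemble governs the nonlinear stability of incoherence for hyperbolic oscillators with distributed time scales. The result holds at any coupling strength and treats limit cycles, phase-coherent chaos and mixing chaos together. The mean field decays at any prescribed algebraic rate when the disturbance is sufficiently small and smooth. We have not treated the marginal case, the coherent states beyond onset, or finite ensembles. The Lorenz ensembles simulated in Ref.~\cite{osba} do not satisfy assumption (A), and the theorem makes no claim about them.

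\end{document}
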